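\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}

\newcommand{\vo}{\mathbf{1}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BSHM}{{\rm BSHM}}

\begin{document}

\title{Existence and obstructions for balanced splittable Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jedwab, Li and Simon showed that the parameters of a balanced splittable Hadamard matrix fall into five classes, two imprimitive and three primitive. We sharpen this classification in both directions. We prove new arithmetic conditions that remove infinitely many parameter sets from the primitive classes, and deduce that the least primitive order other than a power of $2$ is $144$. We show that every parameter set in one imprimitive class is realized if and only if the Hadamard conjecture holds, and obtain the same conclusion for the even half of the other. We answer a question of Jedwab, Li and Simon by constructing, unconditionally, infinitely many real Hadamard equiangular tight frames whose size is not $(2u^2\pm u)\times 4u^2$. Finally, we give a real flat $66\times144$ equiangular tight frame that lies in no Hadamard matrix of order $144$, which disproves a conjecture of Fickus, Jasper, Mixon and Peterson.
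\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

A \emph{Hadamard matrix of order $n$} is an $n\times n$ matrix $H$ over $\{1,-1\}$ satisfying $HH^T=nI_n$. We call $n$ a \emph{Hadamard order} if there is such a matrix. The Hadamard conjecture asserts that every positive multiple of $4$ is a Hadamard order. This paper concerns the following property, due to Kharaghani and Suda~\cite{KS}.

\begin{definition}
Let $H=\begin{pmatrix}H_1\\H_2\end{pmatrix}$ be a Hadamard matrix of order $n$, where $H_1$ has $\ell$ rows. If all off-diagonal entries of $H_1^TH_1$ belong to $\{a,b\}$, then $H$ is \emph{balanced splittable}, and is called a $\BSHM(n,\ell,a,b)$ with respect to~$H_1$.
\end{definition}

The basic problem is to decide which parameter sets $(n,\ell,a,b)$ occur. The main theorem of Jedwab, Li and Simon \cite{JLS} confines the parameter sets with $2<\ell<n-2$ to five classes. It leaves undecided how much of each class is realized, and the tables of \cite{JLS} list $57$ small open cases. We improve on this as follows; see also Table~\ref{Tab:summary}.

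\begin{enumerate}[$(i)$]
\item \emph{The conditions defining the primitive classes can be strengthened.} Theorem~\ref{Thm:constraints} gives a condition of Bruck--Ryser type and a sum-of-squares condition. These exclude infinitely many parameter sets, among them all the open primitive cases with $n<144$.

\item \emph{The Type 2 imprimitive class needs no further condition.} A $\BSHM(8rs,4s,4s,0)$ exists whenever $4r$ and $4s$ are Hadamard orders (Corollary~\ref{Cor:imprimitive}). Previously the case of odd $r,s>1$ was open even under the Hadamard conjecture.

\item \emph{The class $b=-a$ contains infinitely many realized parameter sets with $n\ne4a^2$} (Theorem~\ref{Thm:ETF}). This answers question $(ii)$ of \cite[Section~7]{JLS}, and uses no unproved hypothesis.

\item \emph{The class $b=-a$ is more restrictive than the class of real flat equiangular tight frames}: such a frame need not extend to a Hadamard matrix (Theorem~\ref{Thm:counter}). This disproves \cite[Conjecture~1]{FJMP}.
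\end{enumerate}

Of the $57$ tabulated cases, $30$ are now decided. We do not obtain a complete existence theorem. In particular, the Type~1 imprimitive class with $r$ odd is not finished, and the existence of a $\BSHM(144,66,6,-6)$ remains open.

Section~\ref{Sec:prev} collects the earlier results that we use. Section~\ref{Sec:constraints} proves the new constraints. Section~\ref{Sec:imprimitive} treats the imprimitive classes, and Section~\ref{Sec:primitive} uses the matrices found there to build primitive examples. Section~\ref{Sec:flat} gives the counterexample, and Section~\ref{Sec:future} lists open questions.

\begin{table}[ht!]
\caption{The five classes of \cite{JLS} and the results of this paper. HC denotes the Hadamard conjecture.}
\label{Tab:summary}
\begin{center}
\small
\begin{tabular}{|l|l|}
\hline
class & result \\ \hline\hline
primitive, $b=-a$ & constrained by Theorem~\ref{Thm:constraints}; infinitely many examples with $n\ne4a^2$ \\ \hline
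primitive, Type 1 & constrained by Theorem~\ref{Thm:constraints}; new infinite families \\ \hline
primitive, Type 2 & constrained by Theorem~\ref{Thm:constraints}; new infinite families \\ \hline
$(4rs,4s-1,4s-1,-1)$, $r\ge2$ & under HC, exists whenever $r$ is even or $s=1$ \\ \hline
$(8rs,4s,4s,0)$ & exists for all $r,s\ge1$ if and only if HC holds \\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Previous results}\label{Sec:prev}

We write $I$ and $J$ for the identity and all-ones matrices, $\vo$ and $\vz$ for the all-ones and all-zeroes column vectors, and $\otimes$ for the Kronecker product. Sizes are omitted when they are clear.

\subsection{The five classes}

A $\BSHM(n,\ell,a,b)$ with respect to $H_1$ is a $\BSHM(n,n-\ell,-a,-b)$ with respect to~$H_2$. Passing from one to the other is called \emph{switching}. The \emph{associated graph} joins two columns of $H_1$ when their dot product is~$a$. The matrix is \emph{primitive} if this graph and its complement are connected, and \emph{imprimitive} otherwise. We call $H$ \emph{centered} if $a>b$ and $H_1\vo=\vz$.

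\begin{result}[{\cite[Section~3]{JLS}}]\label{Res:JLS}
Let $H$ be a $\BSHM(n,\ell,a,b)$ with $2<\ell<n-2$. Then $a\ne b$; label them so that $a>b$.
\begin{enumerate}[$(i)$]
\item If $b=-a$, then $H$ can be centered by negating columns, and is then primitive.
\item If $b\ne-a$, then either $H$ is centered and $n(\ell+ab)=(\ell-a)(\ell-b)$ \emph{(Type 1)}, or else $n(\ell+ab-a-b)=(\ell-a)(\ell-b)$ and $H$ becomes centered after switching and interchanging the two dot products \emph{(Type 2)}.
\item If $H$ is centered, then $\frac{\ell-b}{a-b}$ and $\frac{n}{a-b}$ are integers.
\item If $b\ne-a$ and $H$ is imprimitive, then up to switching and interchange of $a,b$ its parameters are $(4rs,4s-1,4s-1,-1)$ with $r\ge2$ or $(8rs,4s,4s,0)$. In both cases $4s$ is a Hadamard order \cite[Section~6]{JLS}.
\end{enumerate}
\end{result}

The conditions on each class are displayed in full in \cite[Table~1]{JLS}. The best previous results on the imprimitive classes are the following.

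\begin{result}[{\cite{KS}, \cite[Section~6]{JLS}}]\label{Res:imprim}
\mbox{}
\begin{enumerate}[$(i)$]
\item A $\BSHM(8rs,4s,4s,0)$ exists if $2r$ and $4s$ are Hadamard orders, or if $4r$ and $2s$ are.
\item If $r\ge3$ is odd and a $\BSHM(4rs,4s-1,4s-1,-1)$ exists, then $r^2$ is a sum of $4rs-4s+1$ odd squares, and so $r\ge4s-1$. The value $r=4s-1$ is attained if there is a skew-type Hadamard matrix of order~$4s$.
\end{enumerate}
\end{result}

\subsection{Real flat equiangular tight frames}

An $\ell\times n$ matrix $\Phi$ over $\{1,-1\}$ is a \emph{real flat equiangular tight frame} (ETF) if $\Phi\Phi^T=nI$ and the off-diagonal entries of $\Phi^T\Phi$ all have the same magnitude. It is \emph{Hadamard} if it is a submatrix of a Hadamard matrix of order~$n$. Thus a Hadamard ETF is the submatrix $H_1$ of a $\BSHM(n,\ell,a,-a)$.

Jasper, Mixon and Fickus \cite{JMF} constructed flat ETFs, called Kirkman ETFs, from resolvable designs. Fickus, Jasper, Mixon and Peterson \cite{FJMP} completed these to complex Hadamard matrices. Their completion is real only for block size~$2$, where it gives a $\BSHM(4u^2,2u^2-u,u,-u)$ for each Hadamard order~$u$. Up to switching, these were the only parameters with $b=-a$ and $2<\ell<n-2$ known to occur. They also conjectured that every real flat ETF is Hadamard \cite[Conjecture~1]{FJMP}.

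\subsection{Designs, Hadamard orders and primes}

A \emph{resolvable $2$-$(v,k,1)$ design} is a collection of $k$-subsets (blocks) of a $v$-set, covering each pair of points exactly once, which splits into $\frac{v-1}{k-1}$ partitions of the point set (parallel classes).

\begin{result}\label{Res:tools}
\mbox{}
\begin{enumerate}[$(i)$]
\item For each $k\ge2$, a resolvable $2$-$(km,k,1)$ design exists for all sufficiently large $m\equiv1\pmod{k-1}$ \cite{RW}.
\item If $r\equiv3\pmod4$ is prime, then $r+1$ is a Hadamard order \emph{(Paley; see \cite{SY})}.
\item There is a constant $c_0$ such that $2^eg$ is a Hadamard order whenever $g$ is odd and $e\ge\frac38\log_2g+c_0$ \cite{CHK}.
\item Let $Q\to\infty$ through integers whose prime factors $p$ satisfy $\log p=o(\log Q)$. Then each residue class coprime to $Q$ contains a prime less than $Q^{12/5+o(1)}$ \cite[Corollary~11]{Chang}.
\end{enumerate}
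\end{result}

The constant $\frac38$ has since been lowered (see \cite[Lemma~2]{Young}), but it is small enough for our purpose.

\section{Parameter constraints}\label{Sec:constraints}

By Result~\ref{Res:JLS} it is enough to consider centered matrices, provided that we do not require $\ell\le n/2$.

\begin{theorem}\label{Thm:constraints}
Let $H$ be a centered $\BSHM(n,\ell,a,b)$ with $2<\ell<n-2$, and put $t=\frac{n}{a-b}$.
\begin{enumerate}[$(i)$]
\item Let $p$ be an odd prime that divides $n$ to an odd power and does not divide~$t$. Then $b\equiv0$ or $-1\pmod p$. Put
\[
d=\begin{cases}\ell&\text{if } b\equiv0\pmod p,\\ n-\ell-1&\text{if } b\equiv-1\pmod p.\end{cases}
\]
Then $d$ is even, and $d\equiv0\pmod4$ if $p\equiv3\pmod4$.

\item Suppose $t$ is odd, and put $g=\gcd(a,b)$. Then $g$ is odd and $(tg)^2$ is a sum of $n-\ell$ odd squares. In particular, $n-\ell\equiv1\pmod8$ and $n-\ell\le(tg)^2$.
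\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of the associated graph. By Result~\ref{Res:JLS}~$(iii)$, the matrix $B=\frac{\ell-b}{a-b}I+A$ has integer entries and $t$ is an integer. We have
\begin{equation}\label{Eq:G}
H_1^TH_1=(a-b)B+bJ,
\end{equation}
and so $H_1\vo=\vz$ gives
\begin{equation}\label{Eq:B1}
B\vo=-bt\,\vo .
\end{equation}
The matrix $\pi=\frac1nH_1^TH_1$ is the orthogonal projection onto the row space of~$H_1$. By \eqref{Eq:G}, it agrees with $\frac1tB$ on $\vo^\perp$.

$(i)$ We work over the $p$-adic field $\Q_p$, with ring of integers $\Z_p$. Let $V_1$ be the row space of $H_1$, and let $V_2$ be its orthogonal complement in $\vo^\perp$. Write $\langle n\rangle^j$ for the quadratic space with Gram matrix $nI_j$. The rows of $H_1$ show that $V_1\cong\langle n\rangle^\ell$. The row space of $H_2$ is the orthogonal sum of $V_2$ and the line spanned by $\vo$, so $V_2\perp\langle n\rangle\cong\langle n\rangle^{n-\ell}$. Witt cancellation gives $V_2\cong\langle n\rangle^{n-\ell-1}$.

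Let $\Lambda=\Z_p^n\cap\vo^\perp$ and $\Lambda_i=\Lambda\cap V_i$. Since $t$ is a unit of $\Z_p$, the projection $\pi$ maps $\Lambda$ into itself. Hence
\[
\Lambda=\Lambda_1\perp\Lambda_2 .
\]
The reduction $\Lambda/p\Lambda$ is the hyperplane $\vo^\perp$ of $\F_p^n$. As $p\mid n$, its radical is the line spanned by~$\vo$. The radical of an orthogonal sum is the sum of the radicals. Therefore $\vo$ lies in one of $\Lambda_1/p\Lambda_1$ and $\Lambda_2/p\Lambda_2$, and the other one is nondegenerate.

The map induced by $\pi$ is the identity on $\Lambda_1/p\Lambda_1$ and zero on $\Lambda_2/p\Lambda_2$. By \eqref{Eq:B1}, it multiplies $\vo$ by~$-b$. So either $b\equiv0\pmod p$ and $\Lambda_1$ is unimodular, or $b\equiv-1\pmod p$ and $\Lambda_2$ is unimodular. In both cases, $\langle n\rangle^d$ is spanned by a unimodular $\Z_p$-lattice.

Since $p$ is odd, such a lattice has an orthogonal basis whose norms are units. Its determinant is therefore a unit and its Hasse invariant is~$1$ (see \cite[Chapters~III and~IV]{Serre}). The determinant of $\langle n\rangle^d$ is $n^d$, and $n$ has odd valuation, so $d$ is even. In terms of the Hilbert symbol, the Hasse invariant of $\langle n\rangle^d$ is then
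\[
(n,n)_p^{\,d(d-1)/2}=(n,-1)_p^{\,d/2}=\Big(\frac{-1}{p}\Big)^{d/2}.
\]
This equals $1$ only if $p\equiv1\pmod4$ or $4\mid d$.

$(ii)$ If $h^T$ is a row of $H_1$, then $Bh=th$. All vectors over $\{1,-1\}$ are congruent modulo~$2$, so $Bx$ has odd entries for every $x\in\{1,-1\}^n$. Taking $x=\vo$ in \eqref{Eq:B1} shows that $b$, and hence $g$, is odd.

Now let $h^T$ be a row of $H_2$, with sum~$\sigma$. From $H_1h=\vz$ and \eqref{Eq:G} we get $Bh=-\frac{b\sigma}{a-b}\vo$, so $\frac{b\sigma}{a-b}$ is an odd integer. Since $\frac bg$ and $\frac{a-b}{g}$ are coprime, $\frac{g\sigma}{a-b}$ is an integer, and it is odd. The sum of $\sigma^2$ over the rows of $H_2$ is $\|H\vo\|^2=n^2$. So the squares of these $n-\ell$ odd integers sum to $(tg)^2$. The last assertion follows because every odd square is congruent to $1$ modulo~$8$.
\end{proof}

\begin{remark}
\mbox{}
\begin{enumerate}[$(i)$]
\item Part $(i)$ is in the tradition of the Bruck--Ryser--Chowla theorem and its analogues for quasi-symmetric designs \cite{Bagchi,Bagchi2,BC,Cal}. When $b=-a$, the submatrix $H_1$ yields a quasi-symmetric design \cite{FJMP}; those papers then apply, and we claim no novelty for that special case. When $b\equiv-1\pmod p$, the obstruction comes from the rows of~$H_2$.

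\item For the parameters $(4rs,4s-1,4s-1,-1)$, part $(ii)$ reduces to the condition in Result~\ref{Res:imprim}~$(ii)$. It also excludes primitive parameter sets. For example, $(13448,3927,319,-9)$ meets the conditions of \cite[Table~1]{JLS}, but has $t=41$, $g=1$ and $n-\ell=9521>41^2$.
\end{enumerate}
\end{remark}

Theorem~\ref{Thm:constraints} removes infinitely many parameter sets whose strongly regular graph exists.

\begin{corollary}\label{Cor:GQ}
Let $q$ be a positive multiple of $4$, and put $u=\frac q2+1$. Then
\[
(n,\ell,a,b)=\big(2q^2u,\ (q^2-1)u,\ (q-1)u,\ -u\big)
\]
meets the conditions of \cite[Table~1]{JLS} for the primitive Type~1 class, but a $\BSHM(n,\ell,a,b)$ can exist only if $u$ is a square.
\end{corollary}

\begin{proof}
We have $a-b=qu$, $\ell-b=q^2u$ and $t=2q$. The conditions of \cite[Table~1]{JLS} follow by substitution, and the graph has parameters $(q^2(q+2),q(q+1),q,q)$. The integer $u$ is odd and coprime to $2q$. If a prime $p$ divides $u$ to an odd power, then Theorem~\ref{Thm:constraints}~$(i)$ applies with $d=\ell$. But $\ell$ is odd.
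\end{proof}

A strongly regular graph with these parameters exists for every prime power $q$ \cite{AS}. For $q=2^j\ge4$, the number $u=2^{j-1}+1$ is a square only when $q=16$.

Table~\ref{Tab:excluded} applies Theorem~\ref{Thm:constraints}~$(i)$ to nine of the open cases in \cite[Tables~2--4]{JLS}.

\begin{table}[ht!]
\caption{Open cases of \cite{JLS} that do not exist.}
\label{Tab:excluded}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(n,\ell,a,b)$ & class & centered parameters & $t$ & $p$ & $d$\\ \hline
$(96,38,2,-10)$ & Type 1 & same & 8 & 3 & 57\\
$(96,45,9,-3)$ & Type 1 & same & 8 & 3 & 45\\
$(120,51,3,-9)$ & Type 1 & same & 10 & 3 & 51\\
$(120,56,8,-4)$ & Type 1 & same & 10 & 3 & 63\\ \hline
$(96,39,3,-9)$ & Type 2 & $(96,57,9,-3)$ & 8 & 3 & 57\\
$(96,46,10,-2)$ & Type 2 & $(96,50,2,-10)$ & 8 & 3 & 45\\
$(120,52,4,-8)$ & Type 2 & $(120,68,8,-4)$ & 10 & 3 & 51\\
$(120,57,9,-3)$ & Type 2 & $(120,63,3,-9)$ & 10 & 3 & 63\\ \hline
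$(1008,266,14,-14)$ & $b=-a$ & same & 36 & 7 & 266\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{corollary}
The orders $n\le144$ for which there is a primitive $\BSHM(n,\ell,a,b)$ with $2<\ell<n-2$ are exactly $16$, $64$ and $144$.
\end{corollary}

\begin{proof}
By \cite[Tables~2--4]{JLS}, the orders $16$ and $64$ occur, and the only other candidates below $144$ are the first eight entries of Table~\ref{Tab:excluded}. Kharaghani and Suda \cite[Section~3]{KS} construct a $\BSHM(w^2,2w-2,w-2,-2)$ and a $\BSHM(w^2,2w-1,w-1,-1)$ for each Hadamard order $w\ge4$. Taking $w=12$ gives the primitive parameter sets $(144,22,10,-2)$ and $(144,23,11,-1)$, which are marked as open in \cite{JLS}.
\end{proof}

\section{Constructions for the imprimitive case}\label{Sec:imprimitive}

The constructions behind Result~\ref{Res:imprim}~$(i)$ use the Kronecker product, which costs a factor of $2$ too many when $r$ and $s$ are both odd. We replace it by the product of Agaian \cite{Agaian}, which turns Hadamard orders $2k$ and $m$ into the Hadamard order~$km$. Our observation is that this product can be arranged to contain $k$ copies of its second factor side by side.

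\begin{theorem}\label{Thm:product}
Suppose $2k$ is a Hadamard order, and let $L$ be a Hadamard matrix of even order~$m$. Then there is a Hadamard matrix of order $km$ whose first $m$ rows are $\vo_k^T\otimes L$.
\end{theorem}

\begin{proof}
Take a Hadamard matrix $\begin{pmatrix}K_1&K_2\end{pmatrix}$ of order $2k$, where each $K_i$ has $k$ columns. After negating and permuting columns, we may assume its first two rows are $(\vo^T,\vo^T)$ and $(\vo^T,-\vo^T)$. Put $U=\frac12(K_1+K_2)$ and $V=\frac12(K_1-K_2)$. Write $L=\begin{pmatrix}L_1\\L_2\end{pmatrix}$, where each $L_i$ has $\frac m2$ rows, and define
\[
M=U\otimes L_1+V\otimes L_2 .
\]
In each position, one of $U$ and $V$ has the entry $0$ and the other has the entry $\pm1$. So $M$ is a $km\times km$ matrix over $\{1,-1\}$. Since $L_1L_2^T=0$ and $L_iL_i^T=mI$,
\[
MM^T=m(UU^T+VV^T)\otimes I=\tfrac m2(K_1K_1^T+K_2K_2^T)\otimes I=kmI .
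\]
The first two rows of $U$ are $\vo^T,\vz^T$, and those of $V$ are $\vz^T,\vo^T$. Hence the first $m$ rows of $M$ are $\vo^T\otimes L_1$ followed by $\vo^T\otimes L_2$.
\end{proof}

\begin{corollary}\label{Cor:imprimitive}
\mbox{}
\begin{enumerate}[$(i)$]
\item A $\BSHM(8rs,4s,4s,0)$ exists if $4r$ and $4s$ are Hadamard orders.
\item For even $r$, a $\BSHM(4rs,4s-1,4s-1,-1)$ exists if $2r$ and $4s$ are Hadamard orders.
\item For $r\ge2$, a $\BSHM(4r,3,3,-1)$ exists if and only if $4r$ is a Hadamard order.
\item Each of the following statements is equivalent to the Hadamard conjecture: a $\BSHM(8rs,4s,4s,0)$ exists for all $r,s\ge1$; a $\BSHM(4rs,4s-1,4s-1,-1)$ exists for all even $r\ge2$ and all $s\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Two columns of $\vo^T\otimes L$ are equal or orthogonal. So $(i)$ is Theorem~\ref{Thm:product} with $(k,m)=(2r,4s)$.

For $(ii)$, take $(k,m)=(r,4s)$ and choose $L$ to have an all-ones row. Omitting that row from $\vo^T\otimes L$ lowers every column dot product by~$1$.

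For $(iii)$, choose three rows of a Hadamard matrix of order $4r$. Negate columns so that the three chosen entries in each column have product~$1$. Two such triples differ in $0$ or $2$ places, so their dot product is $3$ or~$-1$. The converse is immediate.

Part $(iv)$ follows from $(i)$, $(ii)$ and Result~\ref{Res:JLS}~$(iv)$.
\end{proof}

This realizes all nine entries of \cite[Table~5]{JLS}, the smallest being $(72,12,12,0)$. It also realizes ten of the twelve entries of \cite[Table~6]{JLS}, leaving only $(72,7,7,-1)$ and $(88,7,7,-1)$.

\section{Constructions for the primitive case}\label{Sec:primitive}

\subsection{A construction from resolvable designs}

The completion of a Kirkman ETF in \cite{FJMP} uses Hadamard matrices of orders $k$ and $r+1$, where $k$ is the block size and $r$ is the number of parallel classes. As shown there, these cannot both be real unless $k=2$. Theorem~\ref{Thm:product} lets us use order $2k$ in place of order~$k$, and so opens up all block sizes $k\equiv2\pmod4$. We give the construction in a form that also covers $b\ne-a$.

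\begin{definition}
Let $q\ge2$ and $N=r(q-1)+1$. A Hadamard matrix of order $N$ is \emph{$q$-partitioned} if its rows are divided into $F_0=\vo^T$ and $(q-1)\times N$ submatrices $F_1,\dots,F_r$ such that all entries of $F_i^TF_i$ lie in $\{q-1,-1\}$ for $1\le i\le r$.
\end{definition}

Every Hadamard matrix with an all-ones row is $2$-partitioned. If $q$ is a power of $2$, then the Sylvester matrix $\big((-1)^{{\rm Tr}(y\cdot x)}\big)_{y,x\in\F_q^d}$ is $q$-partitioned: group the rows $y\ne0$ according to the line $\F_qy$.

\begin{theorem}\label{Thm:design}
Let $k$ and $m$ be even, and suppose that $2k$ and $m$ are Hadamard orders. Suppose there exist a resolvable $2$-$(km,k,1)$ design with $r$ parallel classes, and a $q$-partitioned Hadamard matrix of order $N=r(q-1)+1$. Then there is a centered
\[
\BSHM\big(kmN,\ m(N-1),\ m(q-1),\ -m\big).
\]
\end{theorem}

\begin{proof}
Let $M_0$ be the Hadamard matrix of order $km$ given by Theorem~\ref{Thm:product}, with its columns indexed by the points of the design. The columns of its first $m$ rows form $m$ mutually orthogonal groups of $k$ equal columns. For $1\le i\le r$, permute the columns of $M_0$ so that these groups become the blocks of the $i$th parallel class. Call the resulting matrix $M_i$, and let $E_i$ consist of its first $m$ rows. Then
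\begin{equation}\label{Eq:E}
(E_i^TE_i)_{y,y'}=\begin{cases}m&\text{if a block of the $i$th class contains both $y$ and $y'$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Let $F_0,\dots,F_r$ be the parts of the $q$-partitioned matrix, and put
\[
H=\begin{pmatrix}M_0\otimes F_0\\ M_1\otimes F_1\\ \vdots\\ M_r\otimes F_r\end{pmatrix},
\qquad
H_1=\begin{pmatrix}E_1\otimes F_1\\ \vdots\\ E_r\otimes F_r\end{pmatrix}.
\]
The product $(M_i\otimes F_i)(M_j\otimes F_j)^T=M_iM_j^T\otimes F_iF_j^T$ equals $kmN\,I$ for $i=j$ and $0$ for $i\ne j$. So $H$ is a Hadamard matrix of order $kmN$. The matrix $H_1$ consists of $mr(q-1)=m(N-1)$ of its rows. Also $H_1\vo=\vz$, because $F_i\vo=\vz$ for $i\ge1$.

The dot product of the columns $(y,x)$ and $(y',x')$ of $H_1$ is
\[
\sum_{i=1}^r(E_i^TE_i)_{y,y'}\,(F_i^TF_i)_{x,x'} .
\]
If $y\ne y'$, then by \eqref{Eq:E} exactly one term is nonzero, and the sum is $m(q-1)$ or~$-m$. If $y=y'$ and $x\ne x'$, then the sum is $-m$, because $\sum_{i=1}^rF_i^TF_i=NI-J$.
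\end{proof}

Both dot products have magnitude at least $2$, so by Result~\ref{Res:JLS} these matrices are primitive. For $q=2$, the submatrix $H_1$ is a Kirkman ETF \cite{JMF}. The associated graphs are of the kind constructed by Wallis \cite{Wallis}, and the shape of $H$ is the generalized tensor product used by Di\c{t}\u{a} \cite{Dita}. What is new is that the whole matrix can be made real.

\subsection{The case $\boldsymbol{b=-a}$}

\begin{theorem}\label{Thm:ETF}
Let $k\ge6$ satisfy $k\equiv2\pmod4$, and suppose $2k$ is a Hadamard order (for example, $k=6$). For $m\equiv1\pmod{k-1}$, put $r=\frac{km-1}{k-1}$. Then there is a
\[
\BSHM\big(km(r+1),\ mr,\ m,\ -m\big)
\]
for infinitely many such~$m$. If the Hadamard conjecture holds, then there is one for all sufficiently large such $m$ divisible by~$4$. None of these parameter sets $(n,\ell,a,-a)$ has $n=4a^2$.
\end{theorem}

\begin{proof}
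By Result~\ref{Res:tools}~$(i)$ and Theorem~\ref{Thm:design} with $q=2$, it is enough that $m$ be large and that $m$ and $r+1$ be Hadamard orders. If $4\mid m$, then $(k-1)r=km-1$ gives $r\equiv3\pmod4$. This proves the conditional statement.

For the unconditional statement, let $e$ be large and put $Q=2^ek=2^{e+1}\cdot\frac k2$. Since $\frac k2$ is odd, the congruences
\[
r\equiv1\pmod{\tfrac k2},\qquad (k-1)r\equiv-1\pmod{2^{e+1}}
\]
define a residue class coprime to~$Q$. By Result~\ref{Res:tools}~$(iv)$, this class contains a prime $r<Q^{5/2}$. The second congruence gives $r\equiv3\pmod4$, so $r+1$ is a Hadamard order by Result~\ref{Res:tools}~$(ii)$.

As $r\equiv1\pmod k$, the number $m=\frac{(k-1)r+1}{k}$ is an integer. It satisfies $m\equiv1\pmod{k-1}$, $2^e\mid m$ and $m\le r$. Its odd part $g$ therefore satisfies
\[
\log_2g\le\tfrac52\log_2Q-e=\tfrac32e+\tfrac52\log_2k .
\]
Since $\frac38\cdot\frac32<1$, Result~\ref{Res:tools}~$(iii)$ shows that $m$ is a Hadamard order once $e$ is large. Since $m\ge2^e$, we obtain infinitely many values of~$m$.

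Finally, $r>m$ gives $km(r+1)>4m^2$.
\end{proof}

The idea of pairing a Paley order with an order divisible by a high power of $2$ appears in work on partial Hadamard matrices \cite{dLG,Young}. Here is an example that needs no asymptotic results.

\begin{corollary}
There is a $\BSHM(1907416992,\ 317886556,\ 16276,\ -16276)$.
\end{corollary}

\begin{proof}
The lines of ${\rm PG}(7,5)$ form a resolvable $2$-$(97656,6,1)$ design \cite{Beu}, for which $m=16276$ and $r=19531$. The number $r$ is a prime congruent to $3$ modulo~$4$, so $r+1$ is a Hadamard order. So is $m=4\cdot13\cdot313$: substitute Turyn's Williamson matrices of order $\frac{5^4+1}{2}=313$ into a Baumert--Hall array of order $4\cdot13$ (see \cite{SY}). Apply Theorem~\ref{Thm:design} with $k=6$ and $q=2$.
\end{proof}

\subsection{The case $\boldsymbol{b\ne-a}$}

By \cite[Section~5.1]{JLS}, each $\BSHM(n,\ell,a,-a)$ of Theorem~\ref{Thm:ETF} gives a Type~1 $\BSHM(n,\ell-1,a-1,-a-1)$ and a Type~2 $\BSHM(n,\ell+1,a+1,-a+1)$. So all three primitive classes gain infinite families unconditionally. Taking $q>2$ in Theorem~\ref{Thm:design} gives families in which $a/|b|$ is far from~$1$.

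\begin{corollary}
Assume the Hadamard conjecture. Let $q\ge4$ be a power of $2$, and let $k=qk'$ where $k'\equiv1\pmod4$. For all sufficiently large $d$ with $q^{d-1}\equiv1\pmod{k'(q-1)}$, there is a primitive
\[
\BSHM\big(kmq^d,\ m(q^d-1),\ m(q-1),\ -m\big),\qquad\text{where } m=r-\tfrac{r-1}{k}\text{ and } r=\tfrac{q^d-1}{q-1}.
\]
\end{corollary}

\begin{proof}
The number $\frac{r-1}{q}=\frac{q^{d-1}-1}{q-1}$ is divisible by $k'$ and congruent to $1$ modulo~$4$. So $\frac{r-1}{k}\equiv1\equiv r\pmod4$, and $4\mid m$. Since $km-1=(k-1)r$, Result~\ref{Res:tools}~$(i)$ supplies a design with $r$ parallel classes. Apply Theorem~\ref{Thm:design} with the Sylvester matrix of order~$q^d$.
\end{proof}

\section{A real flat equiangular tight frame that is not Hadamard}\label{Sec:flat}

The smallest open parameter set with $b=-a$ is $(144,66,6,-6)$. A real flat $66\times144$ ETF is known to exist \cite{BMW,FJMP}, so \cite[Conjecture~1]{FJMP} would settle this case. We show that the conjecture fails at exactly this size.

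\begin{theorem}\label{Thm:counter}
There is a real flat $66\times144$ ETF $\Phi$ such that every set of mutually orthogonal vectors in $\{1,-1\}^{144}\cap\ker\Phi$ has at most $54$ elements. Since $54<144-66$, the frame $\Phi$ is not Hadamard.
\end{theorem}

\subsection{The construction}

Identify $(\Z/6\Z)^2$ with $\F_2^2\times\F_3^2$. This divides its $36$ points into four \emph{cells} of size $9$, indexed by $\F_2^2$.

We first need two Hadamard matrices $X,Y$ of order $36$ for which $\frac16X^TY$ is again over $\{1,-1\}$. Such unbiased pairs are known \cite{BK}. We need one that respects the cells, and we build it from the Williamson matrices of order $9$ used by Turyn \cite{Turyn}.

Number the four directions of the affine plane $\F_3^2$ as $0,1,2,3$. Let $N_i$ be the $9\times9$ matrix whose entry is $1$ when the two points lie on a common line of direction $i$, and $0$ otherwise. The matrices $P_i=\frac13N_i-\frac19J$ are mutually orthogonal projections with sum $I-\frac19J$. So the matrices $A_i=J-2N_i=\frac13J-6P_i$ are symmetric, have entries in $\{1,-1\}$, and satisfy
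\begin{equation}\label{Eq:AA}
A_iA_j=J+36\,\delta_{ij}P_i .
\end{equation}
Let $I,\qi,\qj,\qk$ be the $4\times4$ matrices of the regular representation of the quaternion units. They are signed permutation matrices with disjoint supports, and $\qi,\qj,\qk$ are skew-symmetric. Define the following matrices over $\{1,-1\}$:
\begin{align*}
X&=\phantom{-}I\otimes A_0+\qi\otimes A_1+\qj\otimes A_2+\qk\otimes A_3,\\
Y&=-I\otimes A_0+\qj\otimes A_1+\qk\otimes A_2+\qi\otimes A_3 .
\end{align*}
Put $(T_0,T_1,T_2,T_3)=(I,\qk,\qi,\qj)$ and $T=\sum_iT_i$.

\begin{lemma}\label{Lemma:XY}
The matrices $X$ and $Y$ are Hadamard, and
\[
X^TY=2T\otimes J-36\sum_{i=0}^3T_i\otimes P_i=6\sum_{i=0}^3T_i\otimes A_i .
\]
In particular, all entries of $X^TY$ are $\pm6$.
\end{lemma}

\begin{proof}
By \eqref{Eq:AA}, for any $4\times4$ matrices $R_i$ and $S_i$,
\[
\Big(\sum_iR_i\otimes A_i\Big)^T\Big(\sum_iS_i\otimes A_i\Big)=\Big(\sum_iR_i\Big)^T\Big(\sum_iS_i\Big)\otimes J+36\sum_iR_i^TS_i\otimes P_i .
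\]
For both $X^TX$ and $Y^TY$, the right side is $4I\otimes J+36I\otimes(I-\frac19J)=36I$. For $X^TY$, the four products $R_i^TS_i$ are $-I,-\qk,-\qi,-\qj$. With $\theta=\qi+\qj+\qk$ we have $\theta^2=-3I$, so the coefficient of $J$ is $(I-\theta)(-I+\theta)=2I+2\theta=2T$.
\end{proof}

Next take a Hadamard matrix of order $12$ whose first two rows are $(\vo^T,\vo^T)$ and $(\vo^T,-\vo^T)$. Write its other ten rows as $\begin{pmatrix}C&C'\end{pmatrix}$, where the columns of each half are indexed by $\Z/6\Z$. Orthogonality gives
\begin{equation}\label{Eq:C}
C^TC=C'^TC'=12I-2J,\quad C^TC'=0,\quad C\vo=C'\vo=\vz,\quad CC^T+C'C'^T=12I .
\end{equation}
Let $Z$ be the $30\times36$ matrix whose column $(x,y)\in(\Z/6\Z)^2$ is obtained by stacking columns $x$, $y$ and $x+y$ of~$C$. Define $Z'$ from $C'$ in the same way, and put
\[
\Phi=\begin{pmatrix}X&X&Y&Y\\ Z&-Z&Z'&-Z'\end{pmatrix}.
\]

\begin{lemma}\label{Lemma:Phi}
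The matrix $\Phi$ is a real flat $66\times144$ ETF.
\end{lemma}

\begin{proof}
Any two of $x,y,x+y$ determine the point $(x,y)$, and each pair of values occurs once. Together with \eqref{Eq:C}, this gives three facts. First, $ZZ^T+Z'Z'^T=72I$. Second, $Z^TZ'=0$. Third, $Z^TZ$ and $Z'^TZ'$ have diagonal entries $30$ and off-diagonal entries $\pm6$.

The first fact and Lemma~\ref{Lemma:XY} give $\Phi\Phi^T=144I$. The blocks of $\Phi^T\Phi$ are $36I\pm Z^TZ$, $36I\pm Z'^TZ'$, $X^TY$ and $Y^TX$, where the plus signs occur exactly in the diagonal blocks. So every off-diagonal entry of $\Phi^T\Phi$ is $\pm6$.
\end{proof}

\subsection{The obstruction}

The $144$ columns of $\Phi$ fall into $16$ cells of size~$9$. We show that the vectors in $\{1,-1\}^{144}\cap\ker\Phi$ all have large cell sums, and that these sums lie in a space of small dimension.

\begin{proof}[Proof of Theorem~\ref{Thm:counter}]
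Let $f=(f_1,f_2,f_3,f_4)$ lie in $\{1,-1\}^{144}\cap\ker\Phi$, where each $f_i$ has length~$36$. Put
\[
u=f_1+f_2,\quad u'=f_3+f_4,\quad w=f_1-f_2,\quad w'=f_3-f_4 .
\]
Then $Xu+Yu'=\vz$ and $Zw+Z'w'=\vz$.

Let $c,c'\in\Z^4$ be the vectors of cell sums of $u$ and $u'$. Multiplying the first equation by $X^T$ and using Lemma~\ref{Lemma:XY} gives
\[
u=-\tfrac1{18}(T\otimes J)u'+\sum_{i=0}^3(T_i\otimes P_i)u' .
\]
Applying $I\otimes J$ shows that
\begin{equation}\label{Eq:c}
c=-\tfrac12Tc' .
\end{equation}
Applying $I\otimes9P_i$ shows that $(I\otimes9P_i)u=(T_i\otimes9P_i)u'$. Since $9P_i=3N_i-J$, this gives $c\equiv T_ic'\pmod3$ for each~$i$. The cases $i=0$ and $i=2$ give $(I-\qi)c'\equiv\vz\pmod 3$. As $(I+\qi)(I-\qi)=2I$, we conclude that $c\equiv c'\equiv\vz\pmod3$.

Since $Z^TZ'=0$, the second equation gives $Zw=\vz$ and $Z'w'=\vz$. By \eqref{Eq:C}, the kernel of $C$ is spanned by~$\vo$. So $w$ has the same sum $\sigma$ on each of the $18$ sets on which $x$, $y$ or $x+y$ is constant. Any two cells together form the set on which one of $x$, $y$, $x+y$ has a given parity, and $w$ has sum $3\sigma$ on that set. Hence all four cell sums of $w$ equal $\frac{3\sigma}{2}$. They are integers, and so are multiples of~$3$. Likewise the four cell sums of $w'$ are equal to a single multiple $\frac{3\sigma'}{2}$ of~$3$.

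It follows that all $16$ cell sums of $f$ are multiples of~$3$. They are also odd, so each has magnitude at least~$3$. Let $\Pi$ be the orthogonal projection of $\R^{144}$ onto the vectors that are constant on each cell. Then
\[
\|\Pi f\|^2\ge16\cdot\frac{3^2}{9}=16 .
\]
By \eqref{Eq:c}, the vector $\Pi f$ is a linear function of $(c',\sigma,\sigma')\in\R^6$. It therefore lies in a subspace $W$ of the image of $\Pi$, independent of $f$, with $\dim W\le6$. In particular, $\Pi f$ is the orthogonal projection of $f$ onto~$W$.

Suppose there are $\nu$ mutually orthogonal such vectors~$f$. Each has squared norm $144$. Bessel's inequality, applied to each vector of an orthonormal basis of $W$, gives
\[
16\nu\le\sum_f\|\Pi f\|^2\le144\cdot6 .
\]
Hence $\nu\le54$, and Lemma~\ref{Lemma:Phi} completes the proof.
\end{proof}

\section{Open questions}\label{Sec:future}

\begin{enumerate}[$(i)$]
\item Assume the Hadamard conjecture. By Corollary~\ref{Cor:imprimitive} and Result~\ref{Res:imprim}, the only undecided imprimitive parameters are $(4rs,4s-1,4s-1,-1)$ with $r$ odd, $s\ge2$ and $r\ge4s-1$. Do they all occur? The first test case is $(72,7,7,-1)$.

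\item Theorem~\ref{Thm:counter} rules out one $66\times144$ frame, not the parameter set. The question from \cite{JLS} of whether a $\BSHM(4u^2,2u^2-u,u,-u)$ exists for some $u\equiv2\pmod4$ with $u>2$ is still open.

\item Our explicit example with $b=-a$ and $n\ne4a^2$ is very large. What is the smallest one? By Theorem~\ref{Thm:design}, a resolvable $2$-$(96,6,1)$ design would give a $\BSHM(1920,304,16,-16)$.

\item Theorem~\ref{Thm:constraints}~$(i)$ says nothing about primes dividing $\frac{n}{a-b}$. Are there obstructions at such primes? They could bear on the four open primitive parameter sets of order~$216$.
\end{enumerate}

\end{document}
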